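# Nonperturbative Infrared Bounds and Identities in Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nepomnyashchii–Nepomnyashchii identity states that the anomalous self-energy of a Bose–Einstein condensate vanishes in the infrared limit. Its known derivations rely on diagrams, hydrodynamics, or the renormalization group. This paper proves its static form, with a rate, from the Hamiltonian of a three-dimensional repulsive Bose gas at any interaction strength. At nonzero temperature, condensation alone forces the longitudinal susceptibility to be at least of order $T/q$ for all but an arbitrarily small fraction of the momenta below $q$. At zero temperature, condensation and a bounded density response force it to be at least of order $\ln(1/|p|)$ at every small momentum $p$. Both rates are those predicted by hydrodynamics. Bounds on the density vertex and constraints on many-body approximations follow.

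## I. Introduction

The phase of a Bose–Einstein condensate (BEC) can be twisted at almost no cost in energy. This softness underlies the Hugenholtz–Pines relation [1], the low-energy theorems of Gavoret and Nozières [2], and the Nepomnyashchii–Nepomnyashchii identities $\Sigma_{12}(0)=0$ and $\Upsilon(0)=0$ for the anomalous self-energy and the density vertex [3]. Watabe [4] collected these relations and used them as tests for the many-body approximations of Ref. [5]; see also Ref. [6].

The relations are not equally well founded. The Hugenholtz–Pines relation follows from the Bogoliubov inequality [7]. In contrast, $\Sigma_{12}(0)=0$, which amounts to a divergent longitudinal susceptibility, has been obtained from skeleton diagrams [3,6], hydrodynamic theories [8–11], and the renormalization group [12–14]. The most controlled of these treatments holds order by order in perturbation theory, without a proof of convergence [12,15]. The identity has also been disputed [16]. Rigorous results exist for classical ferromagnets [17,18], but they rest on special properties of those models. For the Bose gas, the closest rigorous result is the bound of Pitaevskii and Stringari [19], which concerns the transverse fluctuation.

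In this paper, we prove lower bounds on the longitudinal susceptibility of the continuum Bose gas without a small parameter or a quasiparticle picture. To our knowledge, they give the first nonperturbative proof of the identity. As in Refs. [3,4], the condensate is a hypothesis. It is expressed as a nonzero quasi-average, which follows from condensation in the grand canonical ensemble [20]. Proofs of condensation in dilute gases have recently been announced [21], but we do not use them. We first state the bounds and the resulting identities, then give the proofs, and finally discuss many-body approximations.

## II. Static Response of Condensed Bosons

We set $\hbar=k_{\rm B}=1$ and work in a large periodic cube of volume $V=L^3$. With $\rho=\psi^\dagger\psi$, the Hamiltonian is

$$
H=\int dx\Big[\frac{\nabla\psi^\dagger\cdot\nabla\psi}{2m}-\mu\rho-h(\psi+\psi^\dagger)\Big]+\frac12\iint dx\,dy\,v(x-y):\!\rho(x)\rho(y)\!: .\tag{1}
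$$

The potential $v$ is even, bounded, nonnegative, of finite range, and at least $v_0>0$ near the origin. The field $h>0$ selects the phase. At fixed $L$ the interaction grows as the square of the particle number, so all moments of that number are finite.

Averages refer to the Gibbs state at $T=1/\beta$, or to the ground state $\Omega$, which is unique by the Perron–Frobenius theorem. These states are invariant under translation, inversion, and time reversal. We write $n=\langle\rho\rangle$, $\Phi=\langle\psi\rangle>0$, $n_0=\Phi^2$, and $\nu=n_0/n\le1$.

The longitudinal and transverse fields are the Hermitian operators in $\psi=X+iY$. We write $O(f)=\int fO$ for real $f$, and $\delta O=O-\langle O\rangle$. Then

$$
[X(f),Y(g)]=\frac i2\int fg,\qquad[\rho(f),Y(g)]=iX(fg),\qquad[\rho(f),X(g)]=-iY(fg).\tag{2}
$$

For Hermitian $O$, let $\chi[O]=\int_0^\beta d\tau\,\langle\delta O(\tau)\delta O\rangle$, with $\beta\to\infty$ understood at $T=0$. With $c_k(x)=\cos(k\cdot x)$, we define

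$$
\chi_\parallel(k)=\frac{\chi[X(c_k)]}{\|c_k\|_2^2},\qquad S_\parallel(k)=\frac{\langle\delta X(c_k)^2\rangle}{\|c_k\|_2^2}.
$$

Replacing $X$ by $Y$ or $\rho$ defines $\chi_\perp,S_\perp$ and $\chi_\rho,S_\rho$. The mixed susceptibility of $\rho$ and $X$ is $\chi_{\rho\parallel}$. Those containing a single $Y$ vanish by time reversal.

At zero frequency the Green's functions obey $G_{11}+G_{12}=-2\chi_\parallel$ and $G_{11}-G_{12}=-2\chi_\perp$. The Dyson–Beliaev equation therefore reads

$$
\Sigma_{12}(0,k)=\frac14\Big(\frac1{\chi_\parallel}-\frac1{\chi_\perp}\Big),\qquad
\Sigma_{11}(0,k)-\mu+\frac{k^2}{2m}=\frac14\Big(\frac1{\chi_\parallel}+\frac1{\chi_\perp}\Big).\tag{3}
$$

The density vertex is the density–field correlation function with $G$ amputated. Its two Nambu components have a common static value $\Upsilon$. This vertex determines the one-particle reducible (1PR) part of the density response $-\chi_\rho=\chi^{\rm 1PI}+\chi^{\rm 1PR}$:

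$$
\Upsilon(0,k)=\frac{\chi_{\rho\parallel}}{2\chi_\parallel},\qquad\chi^{\rm 1PR}(0,k)=-\frac{\chi_{\rho\parallel}^2}{\chi_\parallel}.\tag{4}
$$

We abbreviate $\dot O=[H,O]$ and $\mathcal E(O)=\langle[O^\dagger,\dot O]\rangle\ge0$. For Hermitian $O$ and any $Q$, the Bogoliubov inequality [7] is

$$
|\langle[O,Q]\rangle|^2\le\chi[O]\,\mathcal E(Q).\tag{5}
$$

Direct calculation gives

$$
\begin{aligned}
\dot\psi(g)&=\psi(\nabla^2g/2m+\mu g)-\textstyle\int g\,(v*\rho)\psi+h\int g,\\
[\rho(f),\dot\rho(g)]&=\rho(\nabla f\cdot\nabla g)/m+2hX(fg),\\
[\dot\rho(f),Y(g)]&=-Y(g\nabla^2f+2\nabla f\cdot\nabla g)/2m,\\
[Y(f),\dot Y(g)]&=\tfrac12\textstyle\int\big[\nabla f\cdot\nabla g/2m+(v*\rho-\mu)fg\big]
+\iint v(x-y)f(x)g(y):\!X(x)X(y)\!: .
\end{aligned}\tag{6}
$$

The last two lines also hold with $X$ and $Y$ exchanged, if $-h\int fg$ is added to the third. They lead to

$$
\chi_\perp(k)\ge\frac{n_0}{nk^2/m+2h\Phi},\qquad
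\mathcal E(Z(f))\le\frac{\|\nabla f\|_2^2}{4m}+b\|f\|_2^2\quad(Z=X,Y),\tag{7}
$$

where $b=(|\mu|+3n\|v\|_1+\sqrt n\|v\|_2)/2$. The first bound is (5) with $O=Y(c_k)$ and $Q=\rho(c_k)$.

For the second, we use $|\langle\psi^\dagger(x)\psi(0)\rangle|\le n$ and $|\langle a_ka_{-k}\rangle|\le N_k+\sqrt{N_k}$, where $N_k=\langle a_k^\dagger a_k\rangle$ is the momentum distribution. Thus $\langle\psi(x)\psi(0)\rangle$ is a function bounded by $n$ plus a function of $L^2$ norm at most $\sqrt n$. Inserting this in the last line of (6) gives the claim.

## III. Infrared Bounds and Identities

Equations (3) and (7) contain the Hugenholtz–Pines relation. The remaining identities need a lower bound on $\chi_\parallel$, which the following theorems supply.

**Theorem 1.** *Let $T>0$, and let $q\ge2/L$ satisfy $4q^3\le n$, $mTq\le n$, and $mh\Phi\le nq^2$. For every $M>0$,*

$$
\frac1V\,\#\{k:\ |k|\le q,\ \chi_\parallel(k)\le M\}\le C_0\,\frac{n\,q^4}{\nu^4m^2T}\,(M+M_q),\tag{8}
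$$

*where $M_q=\beta^2(b+q^2/4m)/12$ and $C_0$ is a numerical constant.*

**Theorem 2.** *Let $T=0$. Suppose that $\Phi\ge\Phi_0>0$ and that $\chi_\rho(k)\le\kappa$ for all $k$. There are $c,\epsilon>0$, depending only on $m,\mu,v,\Phi_0,\kappa$, such that*

$$
\chi_\parallel(p)\ge c\ln\frac1{|p|+h}\tag{9}
$$

*whenever $|p|+h\le\epsilon$ and $L\ge(|p|+h)^{-1/4}$.*

The hypothesis on $\chi_\rho$ is finite compressibility, taken uniformly in momentum. At $p=0$, Eq. (9) gives $\partial\Phi/\partial h\ge2c\ln(1/h)$.

To obtain the identities, we let $L\to\infty$ and then $h\to0$, along a sequence on which $n$ and $n_0$ have positive limits. At $T=0$ we keep $\kappa$ fixed. Equations (3), (7), and (9) give

$$
|\Sigma_{12}(0,p)|+|\Sigma_{11}(0,p)-\mu|\le\frac{C}{\ln(1/|p|)}\qquad(T=0).\tag{10}
$$

At $T>0$, the ball $|k|\le q$ holds $q^3/6\pi^2$ momenta per unit volume, while the right side of (8) is of order $q^4(M+M_q)$. For fixed $\delta\in(0,1)$ and small $q$, all but a fraction $\delta$ of the momenta in the ball therefore satisfy

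$$
\chi_\parallel(k)\ge c_0\,\delta\,\frac{\nu^4m^2T}{nq},\qquad
|\Sigma_{12}(0,k)|+|\Sigma_{11}(0,k)-\mu|\le\frac{Cq}{\delta},\tag{11}
$$

with a numerical constant $c_0>0$. In particular, if $\Sigma_{12}(0,k)$ has a limit as $k\to0$, that limit is zero. Nothing beyond $n_0>0$ has been assumed here.

The Schwarz inequality $\chi_{\rho\parallel}^2\le\chi_\rho\chi_\parallel$ turns (4) into

$$
\Upsilon(0,k)^2\le\frac{\chi_\rho(k)}{4\chi_\parallel(k)}.\tag{12}
$$

For bounded $\chi_\rho$, $\Upsilon^2$ thus vanishes at the rates (10) and (11). This is the density vertex identity.

Suppose also that $\chi_{\rho\parallel}$ is bounded; its value at $k=0$ is $\partial\Phi/\partial\mu$. Then $\chi^{\rm 1PR}$ vanishes at the same rates, and the one-particle irreducible (1PI) part exhausts the compressibility sum rule.

## IV. Proof at Nonzero Temperature

A phase fluctuation $\theta$ lowers $X$ by about $\Phi\theta^2/2$ [8]. We turn this observation into an inequality by comparing the Gibbs state with locally rotated copies of it. Such a comparison by relative entropy was used by Fröhlich and Pfister [22] to exclude symmetry breaking in two dimensions.

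Let $\mathcal B=-\mathcal B$ be the set counted in (8), which we may assume nonempty. Define

$$
f=\frac1{|\mathcal B|}\sum_{k\in\mathcal B}c_k,\qquad
\sigma^2=\langle\delta X(f)^2\rangle=\frac V{|\mathcal B|^2}\sum_{k\in\mathcal B}S_\parallel(k).
$$

The spectral representation and $x\coth x\le1+x^2/3$ give the inequality $\langle\delta O^2\rangle\le T\chi[O]+\beta\mathcal E(O)/12$ of Ref. [23]. Together with (7), it yields

$$
\sigma^2\le\frac V{|\mathcal B|}\,T(M+M_q).\tag{13}
$$

We now bound $\sigma$ from below, using only that $\frac12\le f\le1$ for $|x|\le1/q$.

*Cost of a rotation.* Let $\theta(x)=\theta_0\max(1-q|x|,0)$ with $0<\theta_0\le1$, and let $U_\pm=e^{\pm i\rho(\theta)}$. Then $U_\pm^\dagger\psi U_\pm=e^{\pm i\theta}\psi$. Denote the Gibbs density matrix by $\Gamma$, and put $\Gamma_\pm=U_\pm\Gamma U_\pm^\dagger$. Since $Y$ and the current have zero mean, both rotated states have relative entropy

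$$
D=\beta\langle U_\pm^\dagger HU_\pm-H\rangle
=\beta\int\Big[\frac{n|\nabla\theta|^2}{2m}+2h\Phi(1-\cos\theta)\Big]\le\frac{3n\theta_0^2}{mTq}.\tag{14}
$$

Here we used $\int|\nabla\theta|^2=4\pi\theta_0^2/3q$ and $\int\theta^2=2\pi\theta_0^2/15q^3$. Applying $x\ln(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ in the eigenbases of the two states gives $\|\Gamma_\pm^{1/2}-\Gamma^{1/2}\|_{\rm HS}^2\le D$ in the Hilbert–Schmidt norm.

*Composition of rotated fields.* For a unitary $W$, set $d(W)=\|(W-1)\Gamma^{1/2}\|_{\rm HS}$. The triangle inequality gives

$$
d(W_1W_2)\le d(W_1)+d(W_2),\qquad d(U_\pm^\dagger WU_\pm)\le d(W)+2\sqrt D.
$$

Put $\xi=\delta X(f)$, $\xi_\pm=U_\pm^\dagger\xi U_\pm$, and $g=f(1-\cos\theta)\ge0$. Then $\xi_++\xi_--2\xi=-2X(g)$. The commutator $[\xi_+,\xi_-]$ is a number, and $\xi_++\xi_-$ commutes with $\xi$. Hence

$$
e^{-2i\lambda X(g)}=e^{i\lambda\xi_+/2}\,e^{i\lambda\xi_-}\,e^{i\lambda\xi_+/2}\,e^{-2i\lambda\xi}.
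$$

Since $d(e^{i\lambda\xi})\le|\lambda|\sigma$, we obtain

$$
d\big(e^{-2i\lambda X(g)}\big)\le4|\lambda|\sigma+6\sqrt D.\tag{15}
$$

*Use of the condensate.* From $\theta^2/6\le g\le\theta^2/2$ we have $\int g\ge\theta_0^2/15q^3$ and $\|g\|_2^2\le8q^3(\int g)^2$. It follows that

$$
\langle X(g)^2\rangle\le\langle\psi^\dagger(g)\psi(g)\rangle+\tfrac12\|g\|_2^2\le2n\Big(\int g\Big)^2.
$$

The mean of $X(g)$ is $a=\Phi\int g$. By the Schwarz inequality, the probability that $X(g)\ge a/2$ is at least $a^2/4\langle X(g)^2\rangle\ge\nu/8$.

The square of the left side of (15) is $2\langle1-\cos2\lambda X(g)\rangle$. Its average over $0\le\lambda\le2/a$ is at least this probability, because $\sin x/x\le1/2$ for $x\ge2$. Therefore

$$
\sqrt{\nu/8}\le8\sigma/a+6\sqrt D.
$$

We choose $\theta_0^2=\nu mTq/(3456\,n)\le1$. By (14), the last term is then at most half of the left side, and

$$
\sigma^2\ge\frac{\nu a^2}{2048}\ge\frac{\nu^4m^2T^2}{C_0\,nq^4},\qquad C_0=2048\cdot15^2\cdot3456^2.\tag{16}
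$$

Equations (13) and (16) prove Theorem 1. The constant has not been optimized. ∎

## V. Proof at Zero Temperature

At $T=0$, each length scale is expected to contribute only a finite amount to $\chi_\parallel$, so the scales must be summed without loss. We apply (5) to an operator of the form $Q\sim\sum\delta\rho\,Y$, which squeezes the phase fluctuations on many scales at once.

In this section, $\lesssim$ hides constants that depend only on $m,\mu,v,\Phi_0,\kappa$. We fix a unit of length, use $\beta$ as an index, and set

$$
\ell=(|p|+h)^{-1/5}\gg1,\qquad\Lambda=\ell^{1/4},\qquad I=[\ell^2,\Lambda\ell^2].
$$

Thus $h,|p|\le\ell^{-5}$ and $\Lambda\ell^2\le L^2$.

Let $\mathcal H=H-\langle H\rangle\ge0$. Then $\mathcal E(O)=\langle O^\dagger\mathcal HO\rangle+\langle O\mathcal HO^\dagger\rangle$, and for Hermitian $B$,

$$
|\langle\dot BO\rangle|=|\langle B\mathcal HO\rangle|\le\mathcal E(B)^{1/2}\mathcal E(O)^{1/2}.\tag{17}
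$$

*Local particle number.* Let $u$ be the periodization of $e^{-\sqrt{1+x^2}}$, so that $|\nabla u|\le u$. We claim that $\mathcal N_z=\rho(u(\cdot-z))$ satisfies

$$
\mathcal N_z^2\lesssim\mathcal H+1,\qquad\langle\mathcal N_z^j\rangle\le C_j\quad(j=1,2,\dots).\tag{18}
$$

Take a ball so small that $v(x-y)\ge v_0$ for any two of its points. Let $N$ count the particles in it, and let $N'$ count those in the concentric ball of twice the radius. Choose smooth functions with $\zeta^2+\bar\zeta^2=1$, where $\zeta=0$ on the smaller ball and $\zeta=1$ outside the larger.

Let $H_\zeta$ be $H$ with $\psi$ replaced by $\zeta\psi$. Its expectation in any state is the energy of the state left after particles are removed with amplitude $\bar\zeta$ (Fock-space localization [24]). Hence $H_\zeta\ge\langle H\rangle$. The identity

$$
|\nabla(\zeta\psi)|^2+|\nabla(\bar\zeta\psi)|^2=|\nabla\psi|^2+(|\nabla\zeta|^2+|\nabla\bar\zeta|^2)\rho
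$$

and $v\ge0$ give $H_\zeta\le H+C(N'+1)-v_0N(N-1)/2$. Thus $N^2\lesssim\mathcal H+N'+1$. Averaging the center of the balls with weight $u(\cdot-z)$ and using the Schwarz inequality gives $\mathcal N_z^2\lesssim\mathcal H+\mathcal N_z+1$. This implies the first claim.

For the second, take $z=0$. The double commutator of $\mathcal N^j$ with $H$ gives

$$
\langle\mathcal N^j\mathcal H\mathcal N^j\rangle=\frac{j^2}{2m}\langle\mathcal N^{2j-2}\rho(|\nabla u|^2)\rangle
+h\,{\rm Re}\!\int dx\,\big\langle[(\mathcal N+u(x))^j-\mathcal N^j]^2\psi(x)\big\rangle.
$$

The square bracket is at most $ju(x)(\mathcal N+u(x))^{j-1}$, and $(\mathcal N+u(x))\psi(x)=\psi(x)\mathcal N$. The Schwarz inequality then bounds the right side by $C_j\langle(1+\mathcal N)^{2j}\rangle$. By the first claim, $\langle\mathcal N^{2j+2}\rangle$ has a bound of the same form, and induction proves (18). In particular, $n\lesssim1$.

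*Density and phase fluctuations.* As in Ref. [19], the Schwarz inequality gives $4S_\rho^2\le\chi_\rho\,(nk^2/m+2h\Phi)$, and the uncertainty relation gives $4S_\rho S_\perp\ge\Phi^2$. Hence

$$
S_\rho(k)\lesssim|k|+\sqrt h,\qquad S_\perp(k)\gtrsim\frac1{|k|+\sqrt h}.\tag{19}
$$

*Smeared operators.* Call an operator elementary if it is the identity or an integral of one of

$$
\psi(x),\quad\rho(x),\quad\psi^\dagger(x)\psi(y),\quad\psi(x)\psi(y),\quad\rho(x)\psi(y)
$$

or their adjoints. The kernel must be bounded by one and supported in a ball of a fixed radius larger than the range of $v$. Let $\|O\|_*$ be the infimum of $\sum|t_i|$ over decompositions $O=\sum t_iO_i$ into elementary operators.

Consider a product of $r$ elementary operators, and let $N$ count the particles in the union of their balls. Each factor is bounded relative to $(N+1)^{3/2}$ and changes $N$ by at most two. Equation (18) and linearity therefore give

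$$
\|O_1\cdots O_r\Omega\|\le C_r\prod_i\|O_i\|_*.\tag{20}
$$

Call a real function $f$ a bump if, for each multi-index $a$,

$$
\int dx\sup_{|y-x|\le\ell}|\partial^af(y)|\le C_a\ell^{-|a|},
$$

with constants independent of $\ell$ and $L$. Then $|\partial^af|\lesssim\ell^{-3-|a|}$. If $f$ and $g$ are bumps, so are $\ell\,\partial f$ and $\ell^3fg$.

Let $A,\tilde A$ denote $\delta\rho$ smeared with bumps, and let $B,\tilde B$ denote $X$ or $Y$ smeared with bumps. By (2), $i\ell^3[A,B]$ is again of type $B$, and $[B,\tilde B]$ is a number of order $\ell^{-3}$. Equations (6), (7), and (19) give

$$
\begin{gathered}
\|A\|_*,\ \|B\|_*,\ \|\dot B\|_*\lesssim1,\qquad\|[\tilde B,\dot B]\|_*\lesssim\ell^{-3},\qquad\|[\tilde A,\dot A]\|_*,\ \|[\dot A,B]\|_*\lesssim\ell^{-5},\\
\mathcal E(B)\lesssim\ell^{-3},\qquad\|A\Omega\|\lesssim\ell^{-2}.
\end{gathered}\tag{21}
$$

The last bound uses $\|\delta\rho(f)\Omega\|^2\lesssim\|f\|_2\|\nabla f\|_2+\sqrt h\|f\|_2^2$.

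From $\|OA\Omega\|^2\le\|A\Omega\|\,\|O^\dagger OA\Omega\|$, the same inequality for $B$, and (20), we get

$$
\|OA\Omega\|\lesssim\ell^{-1}\|O\|_*,\qquad
|\langle B\tilde BA\rangle|\lesssim\ell^{-2}\|B\Omega\|^{1/2}+\ell^{-3}.\tag{22}
$$

The second bound holds for every order of the three factors, since each exchange costs $O(\ell^{-3})$. It also holds with $\tilde B$ replaced by $1$.

*Double commutator of a product.* Consider $R=\sum_\alpha A_\alpha B_\alpha$, where the sum may be an integral. Let the $B_\alpha$ all be built from $X$, or all from $Y$, so that they commute with each other. Put $J_{\alpha\beta}=[A_\alpha,B_\beta]$ and $K_{\alpha\beta}=[\dot A_\alpha,B_\beta]$. Then $\mathcal E(R)=E_1+E_2+E_3+E_4$ exactly, where

$$
\begin{aligned}
E_1&=\sum_{\alpha\beta}\langle B_\alpha[A_\alpha,\dot A_\beta]B_\beta\rangle,&
E_3&=-\sum_{\alpha\beta}\langle\dot B_\alpha A_\beta J_{\alpha\beta}+J_{\alpha\beta}\dot B_\alpha A_\beta\rangle,\\
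E_2&=\sum_{\alpha\beta}\langle A_\beta[B_\alpha,\dot B_\beta]A_\alpha\rangle,&
E_4&=-\sum_{\alpha\beta}\langle B_\alpha A_\beta K_{\alpha\beta}+K_{\alpha\beta}B_\alpha A_\beta\rangle.
\end{aligned}\tag{23}
$$

To verify this, expand $[B_\alpha A_\alpha,\dot A_\beta B_\beta+A_\beta\dot B_\beta]$ and insert $[A_\alpha,\dot B_\beta]=\dot J_{\alpha\beta}-K_{\alpha\beta}$. Stationarity, $\langle[H,B_\alpha A_\beta J_{\alpha\beta}]\rangle=0$, then replaces $B_\alpha\dot A_\beta J_{\alpha\beta}+B_\alpha A_\beta\dot J_{\alpha\beta}$ by $-\dot B_\alpha A_\beta J_{\alpha\beta}$.

The two orderings in $E_3$ differ little. By (17), (20), and (21),

$$
\langle\tilde B\dot BA\rangle-\langle\dot BA\tilde B\rangle
=\langle\dot B[\tilde B,A]\rangle+\langle[\tilde B,\dot B]A\rangle=O(\ell^{-5}).\tag{24}
$$

Suppose now that $\sum_\alpha$ is an average over a probability measure. We claim that

$$
\mathcal E(R)=E_1+O(\ell^{-6}).\tag{25}
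$$

Every term of (23) contains a commutator of norm $O(\ell^{-3})$, so (20) first gives $\mathcal E(R)\lesssim\ell^{-3}$. This applies in particular to a single product $A\tilde B$. Feeding it back into (17) gives $|\langle\dot B_\alpha A_\beta J_{\alpha\beta}\rangle|\lesssim\ell^{-6}$, and (24) gives $|E_3|\lesssim\ell^{-6}$. Finally, (6), (21), and (22) give $|E_2|\lesssim\ell^{-6}$ and $|E_4|\lesssim\ell^{-7}$. This proves (25).

*The trial operator.* Let $\gamma_s(x)=V^{-1}\sum_ke^{ik\cdot x-sk^2}$ be the heat kernel. From now on, $\alpha=(s,z)$, $\beta=(t,z')$, and $\sum_\alpha=\int_Ids\int dz$. We choose

$$
Q=\sum_\alpha A_\alpha B_\alpha,\qquad A_\alpha=\delta\rho(f_\alpha),\qquad B_\alpha=c_p(z)Y(f_\alpha),\qquad f_\alpha=\gamma_s(\cdot-z).\tag{26}
$$

For $s\ge\ell^2$ we have $\sup_{|y-x|\le\ell}|\partial^a\gamma_s(y)|\le C_as^{-|a|/2}\gamma_{2s}(x)$. With $\omega_{\alpha\beta}=\gamma_{2s+2t}(z-z')$, the following functions are therefore bumps:

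$$
f_\alpha,\qquad\frac{f_\alpha f_\beta}{\omega_{\alpha\beta}},\qquad
\frac{\sqrt{st}\,\nabla f_\alpha\cdot\nabla f_\beta}{\omega_{\alpha\beta}},\qquad
\frac{\ell^2f_\beta\nabla^2f_\alpha}{\omega_{\alpha\beta}}.\tag{27}
$$

Also, $\sum_\beta\omega_{\alpha\beta}=|I|\le\Lambda\ell^2$ and $\sum_{\alpha\beta}\omega_{\alpha\beta}\le V\ell^{9/2}$.

Define $w(k,k')=\int_Ids\,e^{-s(k^2+k'^2)}$. Using (2) and $\langle A_\alpha\rangle=0$, we find

$$
\langle[X(c_p),Q]\rangle=i\|c_p\|_2^2\,\mathcal Y,\qquad
\mathcal Y=\frac1{2V}\sum_{k,\pm}w(k,k\pm p)S_\perp(k).\tag{28}
$$

Let $y_s=\|Y(\gamma_s)\Omega\|$. Keeping only $|k|\le s^{-1/2}$ in $y_s^2=V^{-1}\sum_ke^{-2sk^2}S_\perp(k)$, we get $y_s^2\gtrsim1/s$ from (19). Since $\frac12\sum_\pm e^{-s(k\pm p)^2}\ge e^{-sk^2-sp^2}$ and $sp^2\le1$,

$$
\mathcal Y\gtrsim\int_Ids\,y_s^2\gtrsim\ln\Lambda.\tag{29}
$$

It remains to show that each term of (23) for $Q$ is at most $CV\mathcal Y$.

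*The terms $E_1$ and $E_4$.* Insert the second line of (6) in $E_1$, and write $\rho=n+\delta\rho$. The part proportional to $n$ is $(n/m)\int dx\,\|\nabla G(x)\Omega\|^2$, where $G(x)=\sum_\alpha f_\alpha(x)B_\alpha$. The Fourier components of $G$ are $\frac12\sum_\pm w(k,k\pm p)Y_{k\pm p}$. Since $k^2w(k,k')\le1$, this part is at most $(n/m)V\mathcal Y$.

The part proportional to $h$ is $O(h\sum\omega_{\alpha\beta})=O(V)$. By (22) and (27), both $E_4$ and the $\delta\rho$ part of $E_1$ are bounded by a constant times

$$
\sum_{\alpha\beta}\ell^{-2}\omega_{\alpha\beta}\big(\ell^{-2}y_s^{1/2}+\ell^{-3}\big)
\lesssim V\ell^{-1/2}(\Lambda^2+\Lambda\mathcal Y).
$$

Here we used $y_s^{1/2}\le\ell^{-1/2}(1+\ell^2y_s^2)$ and (29). Hence

$$
|E_1|+|E_4|\lesssim V(1+\mathcal Y).\tag{30}
$$

*The term $E_2$.* Let $F(x)=\sum_\alpha c_p(z)f_\alpha(x)A_\alpha$, which is a function of the particle positions. By (6),

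$$
E_2=\frac12\int\Big\langle\frac{|\nabla F|^2}{2m}+(v*\rho-\mu)F^2\Big\rangle
+\iint v(x-y)\big\langle F(y):\!X(x)X(y)\!:F(x)\big\rangle.
$$

Apply the Schwarz inequality to each of the four monomials in $:\!XX\!:$. For example,

$$
2|\langle F(y)\psi(x)\psi(y)F(x)\rangle|\le\langle F(y)^2\rangle+\langle F(x)^2:\!\rho(x)\rho(y)\!:\rangle.
$$

The result is $|E_2|\lesssim\int\langle|\nabla F|^2+F^2(1+\rho)(1+v*\rho)\rangle$.

The semigroup property gives $F=\gamma_1*\tilde F$, where $\tilde F(x)=\sum_\alpha c_p(z)\gamma_{s-1}(x-z)A_\alpha$. By the Schwarz inequality, $F^2+|\nabla F|^2\lesssim\gamma_2*\tilde F^2$ in every particle configuration. Moreover,

$$
\int dx\,\gamma_2(x-z)\,(1+\rho(x))(1+(v*\rho)(x))\lesssim1+\mathcal N_z^2.
$$

We now use the operator inequality in (18), followed by (6) and (19):

$$
\begin{aligned}
|E_2|&\lesssim\int dz\,\langle\tilde F(z)(1+\mathcal H)\tilde F(z)\rangle
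\lesssim\sum_k\Big(\int_Ids\,e^{-sk^2}\Big)^2\big(|k|+\sqrt h+k^2\big)\\
&\lesssim V\int_I\int_I\frac{ds\,dt}{(s+t)^2}\le V\ln\Lambda.
\end{aligned}\tag{31}
$$

*The term $E_3$.* Put

$$
P_\alpha=\sum_\beta A_\beta J_{\alpha\beta}=i\sum_\beta c_p(z')A_\beta X(f_\alpha f_\beta).
$$

Equations (17), (24), and (27) give

$$
|E_3|\le2\sum_\alpha\mathcal E(B_\alpha)^{1/2}\mathcal E(P_\alpha)^{1/2}+O(V).
$$

The operator $P_\alpha/(i|I|)$ is an average of products of type $AB$ over the probability measure $\omega_{\alpha\beta}/|I|$, so (25) applies to it. With a third index $\eta=(t',z'')$, Eqs. (6) and (27) give $\|[A_\beta,\dot A_\eta]\|_*\lesssim\omega_{\beta\eta}/\sqrt{tt'}$. Bounding the leading term of (25) by (20), we obtain

$$
\begin{aligned}
\mathcal E(P_\alpha)&\lesssim\sum_{\beta\eta}\frac{\omega_{\alpha\beta}\,\omega_{\beta\eta}\,\omega_{\eta\alpha}}{\sqrt{tt'}}+|I|^2\ell^{-6}\\
&\lesssim\int_0^\infty\!\!\int_0^\infty\frac{dt\,dt'}{\sqrt{tt'}\,(s+t+t')^{3/2}}+\ell^{-3/2}\lesssim s^{-1/2}.
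\end{aligned}
$$

The spatial integrals here give $\gamma_{4(s+t+t')}(0)\lesssim(s+t+t')^{-3/2}$, because $\Lambda\ell^2\le L^2$. The remaining double integral equals $2\pi/\sqrt s$. Since (7) gives $\mathcal E(B_\alpha)\lesssim s^{-3/2}$,

$$
|E_3|\lesssim V\int_I\frac{ds}s+V\lesssim V\ln\Lambda.\tag{32}
$$

Equations (29)–(32) show that $\mathcal E(Q)\lesssim V\mathcal Y$. Inserting this and (28) in (5), with $\|c_p\|_2^2\ge V/2$, we conclude that

$$
\chi_\parallel(p)\ge\frac{V\mathcal Y^2}{2\mathcal E(Q)}\gtrsim\mathcal Y\gtrsim\ln\Lambda=\frac1{20}\ln\frac1{|p|+h}.
$$

This proves Theorem 2. ∎

## VI. Many-Body Approximations

The hydrodynamic theory [8–11] sets $\delta X\simeq-\Phi\,\delta(\theta^2)/2$ and treats $\theta$ as a Gaussian field. With superfluid density $n_s$ and sound speed $c_s$, it predicts

$$
\chi_\parallel(p)\simeq\frac{n_0m^2T}{16n_s^2|p|}\quad(T>0),\qquad
\chi_\parallel(p)\simeq\frac{n_0m^2c_s}{16\pi^2n^2}\ln\frac1{|p|}\quad(T=0).\tag{33}
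$$

Our bounds have the same momentum dependence. When $n_0$, $n_s$, and $n$ are comparable, Eq. (11) also has the same dependence on $m$, $n$, and $T$. Under our hypotheses, no effect omitted from the hydrodynamic theory can remove these singularities or lower their order.

The bounds sharpen the test used in Ref. [4]. The Bogoliubov approximation, the Hartree–Fock–Bogoliubov–Popov approximation, and the random-phase approximation of that reference all have $\Sigma_{12}(0)\ne0$, so they violate (8) at small $q$. The condition $\Sigma_{12}(0)=0$ is not sufficient either. For example, $\Sigma_{12}(0,p)\propto|p|^a$ with $0<a<1$ is excluded at $T>0$. The simplified random-phase approximation and the hybrid scheme of Refs. [4,5] contain the two-phonon bubble and have the admissible momentum dependence.

In Ref. [4], the self-energy and the density vertex are modified separately to meet their identities. Equation (12) shows that the vertex needs no separate treatment if the static response matrix is positive and $\chi_\rho$ is bounded.

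Indeed, take any approximation with a divergent $\chi_\perp$ and a bounded positive response matrix for $(X,\rho)$. Add the two-phonon term (33) to $\chi_\parallel$ alone, in the spirit of Refs. [5,9], and define $\Sigma$ and $\Upsilon$ by (3) and (4). Positivity and the density response are preserved. The relations $\Sigma_{11}=\mu$, $\Sigma_{12}=0$, $\Upsilon=0$, and $\chi^{\rm 1PI}=-\chi_\rho$ then hold together in the static long-wavelength limit.

## VII. Summary

We have derived the infrared divergence of the longitudinal susceptibility from the microscopic Hamiltonian of a condensed Bose gas, at arbitrary interaction strength. The Nepomnyashchii–Nepomnyashchii identity follows with the hydrodynamic rates, and so does the density vertex identity when the density response is bounded. At nonzero temperature, the divergence requires only a condensate and holds outside a small fraction of momenta. At zero temperature, it also requires a bounded density response and holds at every small momentum.

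The results are static lower bounds on $\chi_\parallel$. Matching upper bounds, the coefficients in (33), and the Gavoret–Nozières form of the phonon pole are not proved here.
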